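\documentclass[a4paper,12pt]{article}
\usepackage{amsmath,amssymb}
\usepackage[T1]{fontenc}

\newenvironment{statement}[1]{\vskip 2mm\noindent\textbf{#1:} \itshape}{\vskip 2mm}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newcommand{\proof}{\vskip 2mm\noindent\textsc{Proof: }}
\newcommand{\fin}{\hfill$\Box$\vskip 2mm}
\newcommand{\Pj}{\mathbb{CP}}
\newcommand{\al}{\alpha}
\newcommand{\om}{\omega}
\newcommand{\ga}{\gamma}
\newcommand{\epsi}{\epsilon}
\newcommand{\cA}{\mathcal A}
\newcommand{\cC}{\mathcal C}
\newcommand{\cE}{\mathcal E}
\newcommand{\cF}{\mathcal F}
\newcommand{\cG}{\mathcal G}
\newcommand{\cJ}{\mathcal J}
\newcommand{\cM}{\mathcal M}
\newcommand{\cR}{\mathcal R}
\newcommand{\cV}{\mathcal V}
\newcommand{\wt}{\mathsf{wt}}
\newcommand{\diam}{\mathsf{diam}\,}

\title{Gibbs measures of arbitrary entropy for endomorphisms of $\Pj^k$}
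\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Let $f$ be a holomorphic endomorphism of $\Pj^k$ of degree $d\ge 2$, and let $z$ be any point outside its postcritical set. We label the preimages of $z$ by words in $d^k$ letters so that every H\"older Gibbs measure of the shift, whatever its entropy, is sent to a convergent sequence of measures. The limit is isomorphic to the Gibbs measure, and its support is that of the measure of maximal entropy. Its Lyapunov exponents are at least $(\frac12-\eta)\log d$, for a prescribed $\eta>0$. It has exponential decay of correlations and satisfies the Almost Sure Invariance Principle. This removes the large entropy hypothesis from a theorem of Dupont.
\end{abstract}

{\small\noindent\emph{Key Words}: holomorphic dynamics, Gibbs measure, coding, Lyapunov exponents.}

\section{Introduction}

Let $f$ be a holomorphic endomorphism of $\Pj^k$, $k\ge1$, of degree $d\ge2$, and set $D:=d^k$. Giving the same weight to the $D^n$ preimages of a generic point by $f^n$ produces, in the limit, the unique measure of maximal entropy $\mu$ (see \cite{BD2}, \cite{DS2}). We denote its support by $\cJ$. This article deals with the measures obtained when the weights are unequal and prescribed by a Gibbs measure.

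Let $\cC$ be the critical set of $f$ and $\cV:=\bigcup_{n\ge1}f^n(\cC)$. Let $\cA:=\mathbb Z/D\mathbb Z$, and let $s$ be the shift on $\Sigma:=\cA^{\mathbb N}$. Given $z\notin\cV$, we regard bijections $z_n:\cA^n\to f^{-n}(z)$ as functions on $\Sigma$, and call them \emph{compatible} if $f\circ z_{n+1}=z_n\circ s$. For a H\"older function $\varphi:\Sigma\to\mathbb R$, we write $P_\varphi$ for its pressure and $\nu_\varphi$ for its Gibbs measure, and we put $\nu_n:=(z_n)_*\nu_\varphi$.

For $k=1$, Przytycki, Urba\'nski and Zdunik \cite{PUZ} proved the convergence of $\nu_n$ for every $\varphi$, using bijections obtained by lifting paths (geometric coding trees). Dupont extended their method to $k\ge2$, first for $\mu$ \cite{D1}. He then treated, for almost every $z$, the potentials such that
\[
P_\varphi-|\varphi|_\infty>(k-\theta)\log d\qquad\text{for a given }\ \theta<\tfrac{2}{5(k-1)}
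\]
(main theorem of \cite{D2}). The equilibrium states constructed since then, by Urba\'nski and Zdunik \cite{UZ} and by Bianchi and Dinh \cite{BiD}, concern weights on $\Pj^k$ whose oscillation is less than $\log d$. All these measures have entropy larger than $\log d^{k-1}$, a threshold which also governs the recent regularity theorem of Bianchi and He \cite{BH}. Above it, an ergodic measure automatically has positive exponents and is carried by $\cJ$. Below it, these properties may fail.

We prove that Dupont's theorem holds with no hypothesis on the potential and for every admissible root.

\begin{statement}{Main theorem}
Let $\eta>0$ and $z\notin\cV$. There exist compatible bijections $z_n:\cA^n\to f^{-n}(z)$ such that the following holds for every H\"older function $\varphi:\Sigma\to\mathbb R$.
\begin{enumerate}
\item[{\bf (a)}] The maps $z_n$ converge $\nu_\varphi$-a.e. to a map $\om$ which does not depend on $z$. The measures $\sum_{f^n(y)=z}\nu_n(y)\delta_y$ converge to the mixing $f$-invariant measure $\nu:=\om_*\nu_\varphi$.
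\item[{\bf (b)}] The map $\om$ is an isomorphism from $(\Sigma,s,\nu_\varphi)$ to $(\Pj^k,f,\nu)$. In particular $h_\nu(f)=h_{\nu_\varphi}(s)$.
\item[{\bf (c)}] The support of $\nu$ is equal to $\cJ$, and proper algebraic subsets have measure zero.
\item[{\bf (d)}] Every Lyapunov exponent of $\nu$ is at least $(\frac12-\eta)\log d$.
\item[{\bf (e)}] H\"older observables have exponential decay of correlations for $\nu$, and satisfy the Almost Sure Invariance Principle (ASIP) when their asymptotic variance is positive.
\end{enumerate}
\end{statement}

The condition on $z$ is necessary, since $f^{-n}(z)$ has fewer than $D^n$ points for large $n$ when $z\in\cV$. The constant $\frac12$ cannot be increased: for $\varphi=0$ item {\bf (b)} forces $\nu=\mu$, whose exponents equal $\frac12\log d$ for Latt\`es maps. The bound $\frac12(h_\nu(f)-\log d^{k-1})$ of \cite{D2} remains valid, by theorem C of that article. For $\varphi=0$, the existence of an isomorphism is due to Heicklen and Hoffman \cite{HH} when $k=1$ and to Briend \cite{Br} in general. Ours is in addition approximated exponentially fast by functions of finitely many letters (theorem A below).

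Our bijections do not come from a geometric coding tree, and we make no claim about such trees. Nor do we know whether $\eta=0$ is possible.

Taking $\varphi(\al)=\log w_{\al_0}$ gives two consequences.

\begin{statement}{Corollary 1}
Let $(w_a)_{a\in\cA}$ be any probability vector with positive entries. The measures $\sum_{\al\in\cA^n}w_{\al_0}\cdots w_{\al_{n-1}}\,\delta_{z_n(\al)}$ converge to a measure $\nu$ satisfying {\bf (c)}, {\bf (d)}, {\bf (e)}, and $(\Pj^k,f,\nu)$ is isomorphic to the one-sided Bernoulli shift with these weights.
\end{statement}

\begin{statement}{Corollary 2}
Every number in $(0,\log d^k]$ is the entropy of a mixing measure satisfying {\bf (c)}, {\bf (d)} and {\bf (e)}.
\end{statement}

Several ingredients of the proof are borrowed. We count inverse branches as Briend and Duval \cite{BD2} and Dinh and Sibony \cite{DS2} do, and we use Ueda's normality argument \cite{U}. Our stack of inverse branches is in the spirit of Hofbauer's towers \cite{Ho}. Synchronizing words are a classical device of finitary coding \cite{KS}. The statistical test of section \ref{secC} follows an idea of Dembo and Peres \cite{DP}.

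\section{Structure of the proof of the main theorem}\label{structure}

We write $|w|$ for the length of a word $w$, $[w]$ for its cylinder, and $\al|n:=\al_0\cdots\al_{n-1}$. Words are \emph{read from right to left}, which is the order in which preimages are chosen. For $K\ge D$, let $\cM_K$ be the compact set of $s$-invariant probability measures $\pi$ such that
\[
\pi[a]\ge K^{-1},\qquad K^{-1}\pi[u]\,\pi[w]\le\pi[uw]\le K\,\pi[u]\,\pi[w]
\]
for all letters $a$ and words $u,w$. Every $\nu_\varphi$ belongs to some $\cM_K$. For $\pi_0\in\cM_K$, the \emph{class} with parameters $(K,N,\pi_0)$ is the compact set
\[
\cF:=\{\pi\in\cM_K:\ \tfrac12\pi_0[w]\le\pi[w]\le2\pi_0[w]\ \text{ for all } w\in\cA^N\}.
\]
We first construct a coding adapted to one class.

\begin{statement}{Theorem A}
Let $K\ge D$ and $0<\eta<1/100$. There is a ball $B$, centered at a point $p\in\cJ$, with the following property. For $N$ large enough and every class $\cF$ with parameters $(K,N,\pi_0)$, there exist
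\begin{itemize}
\item[-] a set of words $w$, called \emph{alive}, each equipped with an inverse branch $g_w:B\to\Pj^k$ of $f^{|w|}$,
\item[-] an increasing sequence of Borel sets $\cG(n)\subset\Sigma$ and a Borel map $\om:\bigcup\cG(n)\to\cJ$,
\end{itemize}
and constants $c,C>0$ such that, for every $\pi\in\cF$:
\begin{enumerate}
\item The empty word is alive. If $aw$ is alive, then so is $w$, and $f\circ g_{aw}=g_w$. The \emph{cells} $g_w(B)$ of distinct alive words of equal length are disjoint.
\item Call $aw$ \emph{dead} if $w$ is alive and $aw$ is not. Then $\sum_{w\ \mathrm{dead}}K\pi[w]e^{c|w|}\le\frac12$.
\item We have $\pi(\cG(n))\ge1-Ce^{-cn}$. If $\al\in\cG(n)$, then $\al|j$ is alive for some $j\in[n,2n]$. Moreover, whenever $j\ge n$ and $\al|j$ is alive, its cell lies within $Ce^{-cn}$ of $\om(\al)$.
\item If $\al\in\bigcup\cG(n)$, then $\|(d_{\om(\al)}f^j)^{-1}\|\le Cd^{-(\frac12-3\eta)j}$ for infinitely many $j$.
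\end{enumerate}
\end{statement}

Points 1 and 3 imply that $f\circ\om=\om\circ s$ holds $\pi$-a.e.

\begin{statement}{Theorem B}
For every $\pi\in\cF$, the map $\om$ is injective on a Borel set of full $\pi$-measure.
\end{statement}

\begin{statement}{Theorem C}
Let $0<\eta<1/100$. For every $z\notin\cV$ there exist compatible bijections $z_n$ such that, for every H\"older function $\varphi$, they converge $\nu_\varphi$-a.e. to the map $\om$ of a class containing $\nu_\varphi$. This class does not depend on $z$.
\end{statement}

Let us deduce the main theorem. We may assume $\eta<1/100$, and we apply these results with $\eta/3$. Theorems C and B give {\bf (a)} and {\bf (b)}. Item {\bf (d)} follows from point 4 of theorem A and Oseledets' theorem.

For {\bf (e)}, let $\psi$ be a H\"older observable. By point 3, outside a set of measure $Ce^{-cn}$, the map $\om$ is $Ce^{-cn}$-close to $g_{\al|j}(p)$, where $j\in[n,2n]$ is minimal with $\al|j$ alive. This point depends only on $\al|2n$. Hence $\psi\circ\om$ satisfies the hypothesis of theorem \ref{stoch} below, which gives {\bf (e)}.

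It remains to prove {\bf (c)}. Clearly $\operatorname{supp}\nu\subset\cJ$. Let $X$ be a closed set with $\nu(X)=1$. We have $\nu_\varphi(wE)\ge K^{-2|w|}\nu_\varphi(E)$ for every word $w$ and Borel set $E$. So for almost every $\al$, all the sequences $w\al$ lie in any given set of full measure. By theorem B, the points $\om(w\al)$, $w\in\cA^n$, are then $D^n$ distinct preimages of $\om(\al)$, and they belong to $X$. Thus $\om(\al)\notin\cV$, its preimages equidistribute to $\mu$, and $\cJ\subset X$. This proves $\operatorname{supp}\nu=\cJ$. It also proves that no proper algebraic set has full measure, because $\mu$ does not charge such sets.

Suppose now that a proper algebraic set has positive measure, and take an irreducible one $Z$ of minimal dimension. The sets $f^n(Z)$ have measure at least $\nu(Z)$, and two distinct ones meet in a null set. So there are finitely many of them. Their union has full measure by ergodicity, a contradiction.

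\medskip

Let us describe the idea of theorem A. The labelling of the branches is shifted so that a $\pi$-typical word of length $N$ follows a $\mu$-typical inverse branch, which is contracting. We then steer back to $B$ and start again. When a critical point is met, the branch is no longer defined on all of $B$, and we look further into the past to find a smaller domain. The main estimate (proposition \ref{weights}) shows that one rarely has to look far.

Section \ref{prelim} collects preliminary facts. Sections \ref{secA}, \ref{secB} and \ref{secC} contain the proofs of theorems A, B and C.

\section{Gibbs measures and inverse branches}\label{prelim}

\subsection{Measures on $(\Sigma,s)$}

Let $\pi\in\cM_K$. We say that we are at \emph{position} $j$ when the letters of $s^j\al$ have been read. Given this past, the probability that the next word to be read is $x$ lies between $K^{-1}\pi[x]$ and $K\pi[x]$. In particular each letter has conditional probability in $[K^{-2},1-K^{-2}]$. If no word of a family is a suffix of another one, then $\sum\pi[w]\le1$ over that family.

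For a Gibbs measure there are $c,C>0$ such that
\begin{equation}\label{mixing}
|\nu_\varphi(E\cap E')-\nu_\varphi(E)\nu_\varphi(E')|\le Ce^{-cn}\nu_\varphi(E)\nu_\varphi(E')
\end{equation}
whenever $E$ and $E'$ depend on intervals of coordinates at distance $n$ (\cite{Bo}, proposition 1.14). The next statement combines theorems 3.2 and 3.3 of \cite{D2}. Its second half is due to Philipp and Stout \cite{PS}.

\begin{thm}\label{stoch}
Consider the bounded centered functions $\chi$ on $(\Sigma,\nu_\varphi)$ for which $\|\chi-\mathbb E(\chi\mid\al|n)\|_{L^3}$ decays exponentially. Any two of them have exponentially decaying correlations. Each of them has an asymptotic variance, and satisfies the ASIP if that variance is positive.
\end{thm}

\subsection{Inverse branches}

Let $\cE$ be the maximal totally invariant proper algebraic set of $f$. We use the following result of Dinh and Sibony (\cite{DS1}, theorem 1.3), with $d(y,\emptyset):=1$.

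\begin{thm}\label{speed}
There are $\lambda>1$ and $C>0$ such that, for $y\notin\cE$, $n\ge0$ and $\psi\in C^2(\Pj^k)$,
\[
\Big|D^{-n}\sum_{f^n(x)=y}\psi(x)-\int\psi\,d\mu\Big|\le C\Big(1+\log^+\frac1{d(y,\cE)}\Big)\|\psi\|_{C^2}\lambda^{-n},
\]
where preimages are counted with multiplicity.
\end{thm}

The map $f$ permutes the irreducible components of $\cE$. An iterate $f^{\ell_0}$ which fixes them has degree less than $D^{\ell_0}$ on each of them. Hence $\cE$ lies in the critical set of $f^{\ell_0}$, and in particular $\cE\subset\cV$.

Fix $p\in\cJ\setminus(\cV\cup\cC)$, and unitary coordinates such that $p$ is the origin of the chart $b\mapsto[1:b]$. For a small $r>0$, let $B_t$ be the ball of center $p$ and radius $tr$ in this chart, and $B:=B_1$. A \emph{branch of order $j$} is a holomorphic inverse branch of $f^j$. Distinct branches of the same order on a ball have disjoint images. The \emph{orbit} of a branch $g$ of order $j$ consists of the points $f^i(g(p))$, $0\le i<j$.

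Let $\Omega$ be the Fubini--Study form and $F$ a homogeneous lift of $f$. The iterated preimages by $F$ of $\{1\le\|\xi\|\le2\}$ stay in a compact set $\cR\subset\mathbb C^{k+1}\setminus\{0\}$. Let $P$ be a nonzero multiple of $\det dF$ with $|P|\le1$ on $\cR$, and put $\Delta([\xi]):=|P(\xi)|$ for $\|\xi\|=1$. Then $\Delta\le1$, and $\Delta$ is comparable to $|\det df|$.

In the next lemma $C_1$ depends only on $f$, whereas $c,C$ may depend on $B$.

\begin{lem}\label{ueda}
\begin{enumerate}
\item A branch $g$ of order $j$ on $B_t$, $t\le4$, has a holomorphic lift $\tilde g:B_t\to\cR$.
\item Branches on $B$ are $C$-Lipschitz on $B_{1/2}$. The product of $\Delta$ over the orbit of a branch of order $j$ is at least $ce^{-C_1j}$.
\item At most $Cd^{(k-1)j}t^{-2}$ branches $g$ of order $j$ on $B_2$ satisfy $\diam g(B)>t$.
\end{enumerate}
\end{lem}

\proof Take any holomorphic lift $\hat g$. Then $F^j\circ\hat g(b)=\zeta(b)\,(1,b)$ with $\zeta$ nonvanishing, and $\tilde g:=\zeta^{-1/d^j}\hat g$ takes its values in $\cR$. Cauchy's estimates give the Lipschitz bound. This bounds $|\det d_{g(p)}f^j|$ from below, which proves point 2.

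The function $\|dg\|^2$ is comparable to the subharmonic function $\sum_i\|\tilde g\wedge\partial_i\tilde g\|^2$. Hence $(\diam g(B))^2\le C\int_{B_2}g^*\Omega\wedge\Omega^{k-1}$. The sum of these integrals over $g$ is at most $\int\Omega\wedge(f^{j*}\Omega)^{k-1}=d^{(k-1)j}$. \fin

\begin{lem}\label{ball}
Given $\epsi>0$, one can choose $r$ so that $f$ is injective on $B$, there are at least $(1-\epsi/2)D^j$ branches of order $j$ on $B_3$ for every $j$, and the $t$-neighbourhood of $\partial B_{1/4}$ has $\mu$-measure $O(t)$.
\end{lem}

\proof The last condition holds for almost every $r$, since monotone functions are differentiable almost everywhere. The first one holds for small $r$.

Put $t_j:=3+1/(j+1)$. A branch $g$ of order $j$ on $B_{t_j}$ yields $D$ branches of order $j+1$ on $B_{t_{j+1}}$, unless $g(B_{t_{j+1}})$ meets $f(\cC)$. In that case, by Lelong's inequality, $g$ contributes at least $c(r(j+2)^{-2})^{2k-2}$ to the mass of $f^j_*[f(\cC)]$ in $B_4$, with $c$ independent of $r$. So the total proportion of lost branches is $O(r^{2-2k}\|R\|_{B_4})$, where
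\[
R:=\sum_{j\ge0}(j+2)^{4k}D^{-j}f^j_*[f(\cC)].
\]
The series converges in mass, since $f_*$ multiplies masses by $d^{k-1}$. Each of its terms vanishes near $p$, so $R$ has zero Lelong number at $p$. The lost proportion therefore tends to $0$ with $r$. \fin

For a bounded holomorphic function $\phi\not\equiv0$ on $B$, put $\|\phi\|:=\sup_B|\phi|$ and $a(\phi):=\log(\|\phi\|/\sup_{B_{1/4}}|\phi|)$.

\begin{lem}\label{zeros}
At most $Ca(\phi)d^{(k-1)j}$ branches $h:B\to B_{1/3}$ of order $j$ are such that $\phi$ vanishes somewhere on $h(B_{1/4})$.
\end{lem}

\proof Let $Z:=\{\phi=0\}$. The submean inequality bounds the $L^1(B_{1/2})$-norm of $\log(|\phi|/\|\phi\|)$ by $Ca(\phi)$. So $[Z]$ has mass at most $Ca(\phi)$ in $B_{2/5}$. The forms $d^{-j}f^{j*}\Omega$ have uniformly bounded potentials on $B$, and the Chern--Levine--Nirenberg inequality gives
\[
\int_{Z\cap B_{1/3}}(f^{j*}\Omega)^{k-1}\le Ca(\phi)d^{(k-1)j}.
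\]
Each branch as in the statement contributes $\int_{h^{-1}(Z)}\Omega^{k-1}\ge c$ to this integral, by Lelong's inequality. \fin

\section{Proof of theorem A}\label{secA}

\subsection{Constants and safe words}

We set
\[
\Gamma:=4\eta^{-1}\log(2K),\qquad G:=Ke^{2\Gamma},\qquad\epsi:=G^{-8}/3000,
\]
and take for $B$ the ball of lemma \ref{ball}. Choose $0<\kappa<\eta/2$ with $1-K^{-2}\le D^{-\kappa}$, and put
\[
N':=\lfloor\kappa N\rfloor,\quad T:=\Big\lfloor\frac{\eta N'}{10k}\Big\rfloor,\quad Q:=d^{(k+1)T},\quad\ga:=\frac\Gamma N,\quad\beta:=\frac\ga{2C_1}.
\]
The integer $N$ is chosen last and is as large as needed. Up to the end of subsection \ref{subweights}, the constants $c,C$ do not depend on $N$, $\pi_0$ or $\pi$.

The quantities $N/T$ and $\beta T$ have positive finite limits. By lemma \ref{ueda}(2), we can thus fix $\delta>0$, independent of $N$, such that
\begin{equation}\label{delta}
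\delta^{\beta T/(40\ell_0)}\le\epsi,
\end{equation}
and such that $\Delta<\delta$ at no more than $T/(20\ell_0)$ points of the orbit of any branch of order at most $2N$ on $B$. The compact set
\[
Y:=\{y:\ \Delta(f^iy)\ge\delta/2\ \text{ for }0\le i<\ell_0\}
\]
is disjoint from $\cE$, and
\begin{equation}\label{budget}
\text{a branch of order $\le2N$ on $B$ has at most $T/10$ orbit points outside $Y$.}
\end{equation}

Let $X_i:=f^i(\overline{B}_{1/8})$. By theorem \ref{speed} we can fix $M$ with $f^{-1}(Y)\subset X_M$. Since $f$ is finite and open, there is an increasing function $\varpi$, tending to $0$ at $0$, with two properties. The components of the preimage of a domain of diameter at most $t$ have diameter at most $\varpi(t)$. And $d(f^{-1}(y),X)\le\varpi(d(y,f(X)))$ for every compact set $X$. Put $e_0:=\rho$ and $e_{i+1}:=\varpi(e_i)+\varpi(\rho)$. We fix $\rho>0$ so small that the closed $e_M$-neighbourhood of $X_0$ lies in $B_{1/4}$, and that $\Delta$ varies by at most $\delta/2$ on sets of diameter $\rho$.

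We shall use the following remark several times. Suppose that, at certain instants determined by the past, some word of length $M+1$ would produce a given outcome if it were read next. Consider disjoint attempts. They show that the probability of going through $T/2$ such instants, and $M+1$ further letters, without this outcome is at most
\begin{equation}\label{waiting}
\epsi_N:=(1-K^{-2M-2})^{T/(2M+2)}.
\end{equation}
This is exponentially small in $N$. The same bound holds for the uniform measure.

Fix any compatible labelling $e\mapsto p_e$ of the iterated preimages of $p$. A word $e$ of length $j\ge N'$ is \emph{safe} if:
\begin{enumerate}
\item[(S1)] for $0\le t\le10T$, every point of $f^{-t}(p_e)$ is equal to $g(p)$ for a branch $g$ of order $j+t$ on $B$, with $\diam g(B)\le d^{-(\frac12-\eta)j}$ and $g(B)\cap\partial B_{1/4}=\emptyset$;
\item[(S2)] one of the points $f^i(p_e)$, $0\le i<T$, belongs to $B_{1/4}$.
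\end{enumerate}

\begin{lem}\label{safe}
In $\cA^N$ and in $\cA^{N'}$, the proportion of words having an unsafe suffix of length at least $N'$ is at most $\epsi$.
\end{lem}

\proof By lemma \ref{ball}, we lose a proportion at most $\epsi/2$ by keeping only the words that come from a branch on $B_3$. It remains to show, for $N'\le j\le N$, that the unsafe words of $\cA^j$ coming from a branch $g$ on $B_3$ form a proportion exponentially small in $N$. Note that $D^{10T}\le d^{\eta N'}$.

The hypersurface $\bigcup_{1\le t\le10T}f^t(\cC)$ has degree $O(D^{10T})$. Lelong's inequality, applied to its direct image by $f^j$, shows that $g(B_2)$ meets it for a proportion at most $CD^{10T}d^{-j}$ of the words. For the other words, all the branches required in (S1) exist on $B_2$.

By lemma \ref{ueda}(3), the diameter condition excludes a proportion at most $CD^{10T}d^{-2\eta j}$. The cells of order $j+t$ are disjoint and have measure $D^{-j-t}\mu(B)$. So, among the remaining words, the condition on $\partial B_{1/4}$ excludes a proportion at most $CD^{10T}d^{-j/4}$.

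Finally, from every point of $Y$ some backward orbit of length $M+1$ leads to $X_0$. By (\ref{budget}) and (\ref{waiting}), condition (S2) excludes a proportion at most $\epsi_N$. \fin

Words are added letter by letter in $\mathbb Z/D\mathbb Z$. When a word is added to a longer one, we use the suffix of the latter of the right length. By averaging over translations, there is $\mathbf c\in\cA^N$ such that
\begin{equation}\label{shift}
\pi_0\{w\in\cA^N:\ w+\mathbf c\text{ has an unsafe suffix of length}\ge N'\}\le\epsi.
\end{equation}
We have $\pi_0[w]\le(1-K^{-2})^N\le D^{-N'}$ on $\cA^N$. Distributing the words greedily gives a map $\sigma:\cA^N\to\cA^{N'}$ such that
\begin{equation}\label{seed}
\pi_0(\sigma^{-1}(e))\le2D^{-N'}\quad\text{for every }e\in\cA^{N'}.
\end{equation}
The shift $\mathbf c$ will provide contraction. The map $\sigma$ will spread the cells enough for them to avoid any given hypersurface.

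\subsection{The automaton}

The alive words are defined by a deterministic automaton. Its state is a \emph{stack} $(v;u_1,\dots,u_m)$ of words, whose product $w=vu_1\cdots u_m$ is the word read so far. Each of these words carries a branch on $B$ whose order is its length, and $g_{u_i}(B)\subset B_{1/4}$. The \emph{top} $v$ also carries a \emph{mode}, described below. Initially the stack is $(\emptyset)$ and $g_\emptyset$ is the identity. We put
\[
w_i:=vu_1\cdots u_i,\quad g_{w_i}:=g_v\circ g_{u_1}\circ\cdots\circ g_{u_i},\quad E_i:=g_{w_i}(B),\quad x_i:=g_{w_i}(p).
\]
Thus $E_0\supset\dots\supset E_m$. We call $E_0$ the \emph{top cell} and $x_m$ the \emph{current point}. No $x_i$ belongs to $\cV$.

\medskip\noindent\emph{Reading a letter.}
The mode provides an enumeration $(x_0^a)_{a\in\cA}$ of $f^{-1}(x_0)$. For $i=1,\dots,m$ we enumerate $f^{-1}(x_i)$ so that $x_i^a$ and $x_{i-1}^a$ lie in the same component of $f^{-1}(E_{i-1})$. This is possible because each component contains as many preimages of $x_i$ as of $x_{i-1}$. The choice is made once and for all for each stack $(v;u_1,\dots,u_i)$.

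When the letter $a$ is read, let $U_i$ be the component of $f^{-1}(E_i)$ containing $x_i^a$. Then $U_0\supset\dots\supset U_m$. We \emph{accept} $U_i$ if $U_i\cap\cC=\emptyset$ and $\diam U_i\le\rho$, and we \emph{reject} it otherwise. In stages 1 and 3 below, the diameter condition is waived for $i=0$.

If every $U_i$ is rejected, the automaton stops. Otherwise let $i$ be minimal with $U_i$ accepted. Then $f:U_i\to E_i$ is biholomorphic, which defines $g_{aw_i}$, and the stack becomes $(aw_i;u_{i+1},\dots,u_m)$. The mode is then updated, and this may cause a \emph{push}. A push replaces a stack $(v;u_1,\dots)$ by $(\emptyset;v,u_1,\dots)$.

\medskip\noindent\emph{Steering.}
Some modes use the following procedure. A counter $i$ starts at $0$. The point $x_0^1$ is a preimage of $x_0$ closest to $X_{M-1-i}$, and the other preimages are enumerated by any fixed rule. The letter $1$ increases the counter, and the other letters reset it to $0$. When the counter reaches $M$ it is reset to $0$, and we say that a \emph{return} occurs if the top cell is then contained in $B_{1/4}$.

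\medskip\noindent\emph{Modes.}
At the beginning, and after each push, the automaton goes through four stages.
\begin{itemize}
\item \emph{Stage 1} lasts $N$ letters. The enumerations are such that $x_0=p_{v+\mathbf c}$. An \emph{accident} occurs if $v$ contains $T$ consecutive zeros, or if $|v|\ge N'$ and $v+\mathbf c$ is unsafe. Let $w^*\in\cA^N$ be the word read during this stage.
\item \emph{Stage 2} consists in steering until a return. An accident occurs if $T$ letters are read without a return.
\item \emph{Stage 3} lasts $N'$ letters. Let $q\in B_{1/4}$ be the point $x_0$ at its beginning. Fix a path from $p$ to $q$ in $B$ avoiding the critical values of $f^{N'}$, and let $q_e$ be the endpoint of its lift starting from $p_e$. The enumerations are such that $x_0=q_{x+\sigma(w^*)}$, where $x$ is the word read since the stage began. An accident occurs if $|x|=N'$ and $x+\sigma(w^*)$ is unsafe.
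\item \emph{Stage 4} is the same as stage 2, and its return causes a push.
\end{itemize}
In each stage, the rejection of $U_0$ is also an accident. An accident interrupts the stages, and from the next letter on the automaton is in the last mode:
\begin{itemize}
\item \emph{Recovery} consists in steering. It ends with a push at the first return. It also ends with a push as soon as it has lasted more than $5T$ letters and the top cell is contained in $B_{1/4}$.
\end{itemize}

A word is \emph{alive} if the automaton reads it without stopping. The current point after reading $aw$ is $x_m^a$. By induction, distinct alive words of equal length have distinct branches, which gives point 1 of theorem A.

A word $v$ is \emph{primitive} if its stack is $(v)$, and a word $u$ is a \emph{block} if its stack is $(\emptyset;u)$. The treatment of the upper part of a stack does not depend on what lies below, as long as that part is not entirely rejected. Therefore the alive words are exactly the products $vu_1\cdots u_m$ of a primitive word and of blocks, and such a product has stack $(v;u_1,\dots,u_m)$. A block is \emph{good} if it was pushed at the end of stage 4, and \emph{bad} if it was pushed at the end of a recovery. A primitive word is \emph{regular} if its mode is one of the four stages.

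\begin{lem}\label{steer}
Suppose that the automaton is steering and that the current point is in $Y$. Suppose that it then reads $0$ followed by $M$ letters $1$, and is not interrupted by a stop or a change of mode. Then a return occurs at the last letter.
\end{lem}

\proof After the letter $0$, the top cell has diameter at most $\rho$ and contains a point of $f^{-1}(Y)\subset X_M$. Suppose that after $i$ letters $1$ it lies within $e_i$ of $X_{M-i}$. Then $x_0^1$ is within $\varpi(e_i)$ of $X_{M-i-1}$. The next top cell is contained in $U_0$, whose diameter is at most $\varpi(\rho)$, so it lies within $e_{i+1}$ of $X_{M-i-1}$. We conclude by the choice of $\rho$. \fin

\subsection{Good blocks}

From now on $\pi\in\cF$.

\begin{lem}\label{good}
\begin{enumerate}
\item Starting from the initial state, the probability of an accident before the first push is at most $7K\epsi$.
\item A good block $u$ satisfies $N\le|u|\le(1+\eta)N$ and $\diam g_u(B)\le Cd^{-(\frac12-\eta)N}$.
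\item Let $\phi\not\equiv0$ be bounded and holomorphic on $B$. The sum of $\pi[u]$ over the good blocks such that $\phi\circ g_u$ has a zero is at most $\theta\,a(\phi)$, where $\theta:=CD^Td^{-N'}$.
\end{enumerate}
\end{lem}

\proof If $w^*+\mathbf c$ is safe, (S1) shows that there is no rejection in stages 1 and 2. Let $e:=x+\sigma(w^*)$, where $x$ consists of the $N'$ letters following stage 2. If $e$ is safe, the branches followed since the beginning of stage 3 are defined on all of $B$, and there is no rejection in stages 3 and 4. By (\ref{seed}), for each $e\in\cA^{N'}$ the probability of reaching stage 3 and obtaining this value of $e$ is at most
\begin{equation}\label{spread}
K\sum_{w^*\in\cA^N}\pi[w^*]\,\pi[e-\sigma(w^*)]\le4KD^{-N'}.
\end{equation}
By (\ref{shift}), (\ref{spread}) and lemma \ref{safe}, unsafe words account for a probability at most $2\epsi+4K\epsi$. A run of $T$ zeros in stage 1 has probability at most $N(1-K^{-2})^T$. By (\ref{budget}), (\ref{waiting}) and lemma \ref{steer}, the probability that stage 2 or stage 4 runs out of time is at most $2\epsi_N$. This proves point 1.

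For a good block we have $|u|\le N+N'+2T$ and $g_u=h\circ g'$. Here $g':B\to B_{1/4}$ corresponds to stages 1 and 2, and $h$ is a branch on $B$ of order $N'+t$, $t\le T$, with $f^t(h(p))=p_e$. Point 2 follows from (S1) for $w^*+\mathbf c$ and lemma \ref{ueda}(2).

The set $h(B)$ meets $B_{1/4}$ and has diameter at most $d^{-N'/4}$, so it lies in $B_{1/3}$. If $\phi\circ g_u$ has a zero, then $\phi$ has a zero on $h(B_{1/4})$. By lemma \ref{zeros}, this leaves at most $Ca(\phi)\sum_{t\le T}d^{(k-1)(N'+t)}$ possibilities for $e$. Point 3 follows from (\ref{spread}). \fin

The next lemma detects ramification by the zeros of a function. Its point is that the size of this function is bounded from below in terms of the Jacobian on the relevant component.

\begin{lem}\label{detect}
For every branch $g$ on $B$ there is a family $\Phi(g)$ of at most $Q^2$ holomorphic functions on $B$, bounded by $1$, with the following property. Let $h:B\to B$ be a branch, $u$ a good block and $1\le t\le T$. Let $V$ be a component of $f^{-t}(g\circ h\circ g_u(B))$ which meets $\cC$. Then there is $\phi\in\Phi(g)$ such that $\phi\circ h$ has a zero in $B$ and
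\[
(\sup\nolimits_V\Delta)^{1/Q^3}\le3\,\|\phi\circ h\|^{1/(4Q^4)}.
\]
\end{lem}

\proof Let $\tilde g$ be the lift of lemma \ref{ueda}. For $t\le T$ put $q:=d^{(k+1)t}\le Q$, and define $\phi_{t,l}$ by
\[
2^{-q}\prod_{F^t(\xi)=\tilde g(b)}(X-P(\xi))=\sum_{l=0}^q\phi_{t,l}(b)X^{q-l},
\]
where the points $\xi\in\cR$ are counted with multiplicity. These functions are holomorphic and bounded by $1$. They form the family $\Phi(g)$.

Write $\psi_l:=\phi_{t,l}\circ h$, $E:=g_u(B)$ and $J:=\sup_V\Delta$. The solutions $\xi$ above a given point of $V$ differ by roots of unity, so $|P(\xi)|$ defines a continuous function on $V$, comparable to $\Delta$. As $V$ is connected and meets $\cC$, this function takes every value in $[0,J/C_2]$, for some constant $C_2\ge1$. Put $S:=Q^3+\log(C_2/J)$. Then
\begin{equation}\label{root}
\text{for each }\tau\ge S,\ \ \textstyle\sum_l\psi_l(b)X^{q-l}\text{ has a root of modulus }e^{-\tau}\text{ for some }b\in E.
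\end{equation}

Call $l$ \emph{large} if $\sup_E|\psi_l|\ge e^{-4QS}$. The index $0$ is large, since $\psi_0=2^{-q}$. Suppose that no $\psi_l$ with $l$ large has a zero in $B$. For large $l$, the function $-\log|\psi_l|$ is then nonnegative and pluriharmonic on $B$. By Harnack's inequality and lemma \ref{good}(2), its oscillation on $E$ is at most $Cd^{-N/4}QS\le S/(100Q^2)$.

Fix $b_0\in E$. There is $\tau\in[S,2S]$ such that the numbers $\log|\psi_l(b_0)|-(q-l)\tau$, for large $l$, differ pairwise by at least $S/(4Q^2)$. Indeed, each of the at most $Q^2$ pairs excludes an interval of length at most $S/(2Q^2)$.

Let $b\in E$ and $|X|=e^{-\tau}$. Among the terms $\psi_l(b)X^{q-l}$ with $l$ large, one exceeds all the others in modulus by a factor $e^{S/(5Q^2)}>Q$. It is at least $2^{-q}e^{-q\tau}\ge e^{-3QS}$, so it also exceeds the remaining terms by a factor larger than $Q$. The sum cannot vanish, which contradicts (\ref{root}).

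Hence some $\psi_l$ has a zero in $B$ and satisfies $\|\psi_l\|\ge e^{-4QS}$. This gives $\|\psi_l\|^{1/(4Q^4)}\ge e^{-1}(J/C_2)^{1/Q^3}\ge\frac13J^{1/Q^3}$. \fin

\subsection{The weight of bad blocks and dead words}\label{subweights}

To each letter read by the automaton we attach the factor $\sup_U\Delta$. Here $U$ is the first accepted component, or $U_m$ if the automaton stops. For $w$ alive or dead, let $\Pi(w)\le1$ be the product of the factors of its letters, and put
\[
\wt(w):=K\,\pi[w]\,e^{\ga|w|}\,\Pi(w)^\beta.
\]
Accepted components contain the current point, so $\Pi(w)\ge ce^{-C_1|w|}$ for alive words by lemma \ref{ueda}(2). The same holds for dead words, after increasing $C_1$ once and for all. Indeed, the last component $U_m$ contains a ball of radius $cL^{-|w|}$, where $L$ is a Lipschitz constant of $f$, and $\sup\Delta\ge ct^{\deg P}$ on any small ball of radius $t$. Since $c^\beta\to1$ as $N\to\infty$, we get
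\begin{equation}\label{lower}
K\pi[w]e^{\ga|w|/2}\le2\,\wt(w).
\end{equation}
No good block is a suffix of another one, so the good blocks have total weight at most $G$.

\begin{prop}\label{weights}
The bad blocks and the dead words have total weight at most $1/4$. The primitive words have finite total weight, uniformly in $\pi\in\cF$.
\end{prop}

\proof We argue by induction on $\ell$. We assume that the bad blocks of length less than $\ell$ have total weight at most $1/4$, and we bound the weight of the bad blocks and dead words of length at most $\ell$. In the sums below, bad blocks $u_i$ thus have length less than $\ell$. The sum of $\prod\wt(u_i)$ over all finite sequences of bad blocks is at most $2$.

\medskip\noindent\emph{Rounds.}
A \emph{round} from a primitive word $v$ consists of blocks $u_1,\dots,u_m$, $m\ge0$, and of a word $x$ with $1\le|x|\le T$, subject to two conditions:
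\begin{itemize}
\item[-] from the stack $(v;u_1,\dots,u_m)$, every letter of $x$ is read in recovery, except possibly the first one, which then causes an accident;
\item[-] the \emph{result} $w:=xvu_1\cdots u_m$ is primitive, a block, or dead.
\end{itemize}
The round is \emph{full} if $w$ is primitive and $|x|=T$, and \emph{final} if $w$ is a block or dead. If $\Pi_x$ is the product of the factors of the letters of $x$, then
\begin{equation}\label{submult}
\wt(w)\le G\,\wt(v)\,\pi[x]\,\Pi_x^\beta\,\prod_{i=1}^m\wt(u_i).
\end{equation}

Consider a bad block, a dead word, or a primitive word which is not regular. Cut it just before its last accident, and then every $T$ letters. This shows that it results from a sequence of rounds, all full except possibly the last one. The first round starts from a regular word $v_0$ at which some letter causes an accident. By lemma \ref{good}(1),
\begin{equation}\label{start}
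\sum\wt(v_0)\le G\sum\pi[v_0]\le7GK^3\epsi.
\end{equation}

\medskip\noindent\emph{The cost of absorbing blocks.}
Fix $v$ and put $\beta':=1/(4Q^4)$. We define a number $\chi=\chi(u_1,\dots,u_m)$ as follows. If at most two of $u_1,\dots,u_{m-1}$ are good, then $\chi:=1$. Otherwise let $u_i$ and $u_{i'}$, $i<i'$, be the last two good ones. Put $h:=g_{u_1}\circ\dots\circ g_{u_{i-1}}$ and
\[
\chi:=3\sum\|\phi\circ h\|^{\beta'},
\]
where the sum is over the $\phi\in\Phi(g_v)$ such that $\phi\circ h$ has a zero in $B$. We claim that every round satisfies
\begin{equation}\label{chi}
\Pi_x^{\beta/2}\le\chi(u_1,\dots,u_m).
\end{equation}

Only the second case needs a proof. Let $E_0\supset\dots\supset E_m$ be the cells at the beginning of the round. Let $V_j^t$ be the component of $f^{-t}(E_j)$ containing the point $x_m^a$ selected by the $t$-th letter. As long as $u_j$ is in the stack or is the last block absorbed by the top, $V_j^t$ is the corresponding component examined by the automaton.

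Since $i'<m$, the set $V_{i'}^t$ is rejected at some time $t$. Suppose that none of $V_{i'-1}^1,\dots,V_{i'-1}^t$ meets $\cC$. Then $V_{i'-1}^t$ is the image of a branch on $B$, and $V_{i'}^t$ is the image of $g_{u_{i'}}(B)$ by that branch. By lemmas \ref{ueda}(2) and \ref{good}(2), it would be accepted. So $V_{i'-1}^{t'}$ meets $\cC$ for some $t'\le t$.

The component which defines the factor of the $t'$-th letter is then contained in $V_{i'-1}^{t'}\subset V_i^{t'}$. Hence $\Pi_x\le\sup_{V_i^{t'}}\Delta$. Since $\beta/2\ge Q^{-3}$, lemma \ref{detect} applied to $V_i^{t'}$ gives (\ref{chi}).

Next we prove that
\begin{equation}\label{chains}
\sum_{m\ge0}\ \sum_{u_1,\dots,u_m}\chi(u_1,\dots,u_m)\prod_{j=1}^m\wt(u_j)\le40G^3.
\end{equation}
Every block satisfies $\|\phi\circ g_u\|\le e^{-a(\phi)}\|\phi\|$. By lemma \ref{good}(3) and the inequality $ae^{-\beta'a}\le1/\beta'$,
\[
\sum_{\substack{u\text{ good}\\ \phi\circ g_u\text{ has a zero}}}\wt(u)\,\|\phi\circ g_u\|^{\beta'}\le\theta'\|\phi\|^{\beta'},\qquad\theta':=G\theta/\beta'.
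\]
The same sum over bad blocks is at most $\frac14\|\phi\|^{\beta'}$. If $\phi\circ h$ has a zero, then so has every $\phi\circ g_{u_1}\circ\dots\circ g_{u_j}$ with $j<i$. We may therefore sum successively over $u_{i-1},\dots,u_1$, at least one of which is good. These blocks, together with $\chi$, contribute at most
\[
3Q^2\sum_{n\ge1}n\theta'(\theta'+\tfrac14)^{n-1}\le12Q^2\theta'\le1,
\]
because $Q^6\theta\to0$ as $N\to\infty$. The blocks $u_i,\dots,u_{m-1}$ contribute at most $(2G)^2$. The sequences $u_1,\dots,u_{m-1}$ with at most two good blocks contribute at most $2+4G+8G^2$. The last block contributes at most $2G$, and the case $m=0$ contributes $1$. This proves (\ref{chains}).

\medskip\noindent\emph{Summing over $x$.}
Fix $v,u_1,\dots,u_m$. Among the words $x$ of final rounds, none is a suffix of another, so $\sum\pi[x]\le1$.

For full rounds we claim that $\sum\pi[x]\Pi_x^{\beta/2}\le2\epsi$. If more than $T/(20\ell_0)$ factors of $\Pi_x$ are less than $\delta$, then $\Pi_x^{\beta/2}\le\epsi$ by (\ref{delta}). Otherwise, by the choice of $\rho$, the current point is outside $Y$ at no more than $T/10$ instants of the round. At the other instants, lemma \ref{steer} provides a word of length $M+1$ which causes a push or a stop. By (\ref{waiting}), these words $x$ have total measure at most $\epsi_N\le\epsi$.

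\medskip\noindent\emph{Conclusion.}
Combine these bounds with (\ref{submult}), (\ref{chi}) and (\ref{chains}). The results of the full rounds from $v$ have total weight at most $80G^4\epsi\,\wt(v)\le\wt(v)/2$. Those of the final rounds have total weight at most $40G^4\wt(v)$. By (\ref{start}), the bad blocks and dead words of length at most $\ell$ have total weight at most
\[
7GK^3\epsi\cdot2\cdot40G^4\le560\,G^8\epsi<\tfrac14.
\]
This completes the induction. The rounds from $v$ with a primitive result contribute at most $40TG^4\wt(v)$, and the regular words are finite in number. This gives the second assertion. \fin

Point 2 of theorem A follows from this proposition and (\ref{lower}). In the sequel, $c$ and $C$ may depend on $N$.

We call an alive word $w=vu_1\cdots u_m$ \emph{tidy} if the total length $b(w)$ of $v$ and of its bad blocks is at most $\eta|w|$.

\begin{lem}\label{tidy}
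The alive words of length $n$ which are not tidy have total measure at most $C(2K)^{-n/N}$.
\end{lem}

\proof By (\ref{lower}), the number $\pi[w]e^{\ga b(w)/2}$ is bounded by a product with one factor $2\wt$ for $v$ and for each bad block, and one factor $K\pi[u]$ for each good block. There are at most $n/N$ good blocks. Proposition \ref{weights} thus gives $\sum_{|w|=n}\pi[w]e^{\ga b(w)/2}\le C(2K)^{n/N}$. We conclude with $e^{\ga\eta n/2}=(2K)^{2n/N}$. \fin

\subsection{Synchronization}

A \emph{run} of the automaton starts at some position $m$ and reads one letter at each position down to $0$, unless it stops. If it reaches $0$ with stack $(v;u_1,u_2,\dots)$, its \emph{cuts} are the positions $|v|$, $|vu_1|$, $|vu_1u_2|,\dots,m$. A position $j$ is a cut exactly when the run starts or pushes at $j$ and the word read afterwards is alive. Two runs which read the same letters below a common cut have the same cuts below it.

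A run is \emph{ready} when it is in stage 1 and $N'\le|v|\le N-T$. In that case $v+\mathbf c$ is safe, so $U_0$ is accepted during the next $10T$ letters, whatever they are, as long as there is no push.

A good block contains at most $2N'+3T\le2\eta N$ positions which are not ready. So a run reading a tidy word of length $m$ has at most $3\eta m$ of them. Since $24\eta<1/4$, we get:
\begin{equation}\label{ready}
\begin{gathered}
\text{two runs reading tidy words with lengths in $[n,4n]$}\\
\text{are both ready at $n/4$ positions of $[n/2,n]$, at least.}
\end{gathered}
\end{equation}

\begin{lem}\label{couple}
Consider two runs started at positions in $[n,4n]$. The first one reads $\al$, and the state of the second one at position $j$ is a function of $s^j\al$. Assume that:
\begin{enumerate}
\item[(i)] whenever both are ready, there is a word of length at most $10T$ such that, if it comes next in $\al$, both runs push at its last letter;
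\item[(ii)] after a simultaneous push, they read the same letters as long as the word read since that push is alive.
\end{enumerate}
Then the probability that both reach $0$, read tidy words, and have no common cut $j\ge n/3$ is at most $Ce^{-cn}$.
\end{lem}

\proof We begin a \emph{trial} at each position of $[n/2,n]$ where both runs are ready and no trial is in progress. The trial succeeds if the word given by (i) is read and the word read afterwards stays alive down to position $0$. Otherwise it fails, after $\Theta\ge1$ letters, at the first wrong letter or when that word dies. For large $n$, a success gives a common cut $j\ge n/3$.

Given the past, point 2 of theorem A shows that a trial succeeds with probability at least $c_0:=K^{-20T}/2$. It also shows that $\Theta$ has a uniformly bounded exponential moment on the event of failure. By H\"older's inequality, there is $c>0$ such that $\mathbb E(e^{c\Theta};\text{failure})\le1-c_0/2$, conditionally on the past.

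On the event of the statement all trials fail, and by (\ref{ready}) their total duration is at least $n/4$. This has probability at most $e^{-cn/4}\sum_{i\ge1}(1-c_0/2)^i$. \fin

The lemma applies to two runs which both read $\al$. Condition (ii) is clear, so let us check (i). Suppose that both runs are ready, and read $T$ zeros. Each run meets an accident and enters recovery. Further zeros cause no return, and the second rule for ending a recovery does not apply during the first $5T$ letters. Apply (\ref{budget}) to the branches of the two tops. It gives $t\in[2T,3T]$ such that, after $t$ zeros, both points $x_0$ are in $Y$. The tops are never rejected, so we may apply lemma \ref{steer} to them alone. After one more zero and $M$ letters $1$, both runs push.

\subsection{End of the proof}

We say that $m$ is \emph{free} for $\al$ if $\al|m$ is alive. Let $H_n$ be the set of $\al$ such that:
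\begin{itemize}
\item[-] some $m\in[n,2n]$ is free;
\item[-] $\al|m$ is tidy for every free $m\in[n/4,4n]$;
\item[-] the runs started at any two free positions of $[n,4n]$ have a common cut $j\ge n/3$.
\end{itemize}
To estimate the first condition, start the automaton at position $2n$ and restart it whenever it stops. If the condition fails, it reads consecutive dead words of total length at least $n$. By point 2 of theorem A, this has probability at most $Ce^{-cn}$. Lemmas \ref{tidy} and \ref{couple} take care of the other two conditions. So $\cG(n):=\bigcap_{n'\ge n}H_{n'}$ has measure at least $1-Ce^{-cn}$. For small $n$ we take $\cG(n):=\emptyset$.

Let $\al\in\cG(n)$. Comparing free positions in the successive intervals $[2^in,2^{i+1}n]$ shows that the runs started at all free $m\ge n$ have the same cuts in $[0,n/3]$. The same is true for every $n'\ge n$, so these cuts stabilize to a set $S(\al)\subset\mathbb N$. For a tidy word of length at most $2n'$, the first cut and the gaps between cuts are at most $\max(2N,2\eta n')$. Therefore
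\begin{equation}\label{cuts}
S(\al)\cap[n'/4,n'/3]\ne\emptyset\quad\text{for every }n'\ge n.
\end{equation}

If $j\in S(\al)$ and $j\ge n/4$, then $\al|j$ is alive and tidy. It thus contains at least $(1-\eta)j/((1+\eta)N)$ good blocks. By Cauchy's estimates, on $\overline B_{1/4}$ we have $\|dg_u\|\le1/3$ for every block, and $\|dg_u\|\le d^{-(\frac12-2\eta)N}$ for good blocks. Using lemma \ref{ueda}(2) for the top, we obtain
\begin{equation}\label{contract}
\|dg_{\al|j}\|\le Cd^{-(\frac12-3\eta)j}\quad\text{on }\overline B_{1/4}.
\end{equation}
The compact sets $g_{\al|j}(\overline B_{1/4})$, $j\in S(\al)$, therefore decrease to a single point $\om(\al)$. This point is in $\cJ$, because $p\in\cJ$. Point 4 of theorem A is (\ref{contract}).

Finally let $m\ge n$ be free, and choose $j\in S(\al)\cap[n/4,n/3]$. Then $j$ is a cut of the run started at $m$, so $g_{\al|m}(B)\subset g_{\al|j}(B_{1/4})$. Point 3 follows from (\ref{contract}), and theorem A is proved. \fin

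\section{Proof of theorem B}\label{secB}

We apply lemma \ref{couple} again, this time to two runs which follow the same orbit instead of reading the same letters.

Fix $m\in[2n,4n]$ and $m'\in[n,2n]$. The first run starts at $m$ and reads $\al$. If $\om(s^m\al)\in B$, we put $y_j:=g_{\al_j\cdots\al_{m-1}}(\om(s^m\al))$ as long as this run has not stopped. The second run starts at $m'$. At position $j$, it has read the unique alive word of length $m'-j$ whose cell contains $y_j$. It stops when there is no such word, or when $y_j$ is undefined. By point 1 of theorem A this is indeed a run, and its state at position $j$ is a function of $s^j\al$. After a simultaneous push, the uniqueness of that word gives condition (ii).

Let us check (i). Suppose that both runs are ready. Their top cells contain the point $y_j$. By (S1), during the next $10T$ letters and until a push, neither top is rejected and the second run can follow the first one. Moreover the two top cells keep a common point and do not meet $\partial B_{1/4}$. So at each instant they are either both contained in $B_{1/4}$ or both disjoint from it.

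Since $f$ is injective on $B$, we can choose the letters so that the point $x_0$ of the first run stays outside $B$ during $8T$ steps. After $T$ steps (S2) fails for both runs, so both are in recovery by then. By (\ref{budget}), the point $x_0$ lies in $Y$ after $t$ steps, for some $t\in[7T,8T]$. From that instant we follow instead a backward orbit of length $M+1$ leading to $X_0$, and we halt when it first enters $B_{1/4}$. No push was possible earlier. Both recoveries have now lasted more than $5T$ letters, so both runs push. This proves (i).

We now sum the bound of lemma \ref{couple} over $m$ and $m'$, and apply the Borel--Cantelli lemma. We obtain a Borel set $\Sigma'\subset\bigcup\cG(n)$ of full measure such that each $\al\in\Sigma'$ avoids all the exceptional events for large $n$. We may also assume that $f^j\circ\om=\om\circ s^j$ on $\Sigma'$ for every $j$.

Let $\al,\al'\in\Sigma'$ with $\om(\al)=\om(\al')=y$, and let $n$ be large. By (\ref{cuts}) we can choose $m\in S(\al)\cap[2n,4n]$ and $m'\in S(\al')\cap[n,2n]$. Then $y_j=f^j(y)$, and the two runs above read the tidy words $\al|m$ and $\al'|m'$. So they have a common cut $j\ge n/3$. The words $\al|j$ and $\al'|j$ are alive and their cells contain $y$, hence they are equal. As $n$ is arbitrarily large, $\al=\al'$. \fin

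\section{Proof of theorem C}\label{secC}

For each integer $K\ge D$, choose $N$ large enough for theorem A and such that $N\log\lambda\ge4\log(2K)$, where $\lambda$ is given by theorem \ref{speed}. Cover the compact set $\cM_K$ by finitely many classes with these values of $K$ and $N$. We enumerate all the classes so obtained as $\cF_1,\cF_2,\dots$, and fix the data of theorem A for each of them. For a H\"older function $\varphi$, let $i_\varphi$ be the least $i$ with $\nu_\varphi\in\cF_i$.

\subsection{Recognizing the class}

Let $w$ be a word of length $t$. Its \emph{index} is the least $i\le t$ for which some $\pi\in\cF_i$ has the following property: every word $e$ of length at most $\log t$ occurs in $w$ with a frequency within $t^{-1/4}$ of $\pi[e]$. If there is no such $i$, the index is $1$.

\begin{lem}\label{index}
For large $t$, the words of length $t$ whose index is not $i_\varphi$ have total $\nu_\varphi$-measure at most $e^{-t^{1/3}}$.
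\end{lem}

\proof Fix $e$, and split its possible locations into arithmetic progressions of step $\lceil2\log^2t\rceil$. By (\ref{mixing}), the joint law of the occurrences of $e$ along one progression is at most twice the product of the marginals. By Hoeffding's inequality, the frequency of $e$ differs from $\nu_\varphi[e]$ by more than $t^{-1/4}$ with probability at most $C\log^2t\,\exp(-ct^{1/2}/\log^2t)$. There are only polynomially many words $e$.

Outside these events the test is passed by $i_\varphi$. For large $t$ it fails for every $i<i_\varphi$, because $\cF_i$ is compact and does not contain $\nu_\varphi$. \fin

\subsection{Construction of the bijections}

Defining compatible bijections amounts to choosing, after each word, an enumeration by $\cA$ of the preimages of the point reached. We do this through successive \emph{attempts}. An attempt starts from a point $y\notin\cV$, and uses the data $K,N,\pi_0,B$ of the class given by the index of the word read so far. It has two phases.

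Let $\ell$ be the least positive multiple of $N$ such that a proportion at least $\mu(B)/2$ of $f^{-\ell}(y)$ lies in $B$. It exists by theorem \ref{speed}. Equip $\cA^\ell=(\cA^N)^{\ell/N}$ with the product of copies of the marginal of $\pi_0$ on $\cA^N$. Take any compatible labelling of the first $\ell$ levels of preimages of $y$. By averaging, we can translate it by an element of $\cA^\ell$ so that the words leading into $B$ have measure at least $\mu(B)/2$. The first phase consists in reading $\ell$ letters with this labelling.

If the point $y'$ so reached is not in $B$, the attempt fails. Otherwise the second phase begins: reading a further word $w$ leads to $g_w(y')$ as long as $w$ is alive. By point 1 of theorem A, the points $g_{aw}(y')$ with $aw$ alive are distinct preimages of $g_w(y')$. We complete them arbitrarily into an enumeration. The attempt fails when $w$ dies.

The first attempt starts from $z$. A new one starts, from the point reached, whenever an attempt fails or the index changes. This defines $(z_n)_n$, independently of $\varphi$.

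\subsection{Convergence}

Fix $\varphi$, and let $K,N,B,\om,\cG(n)$ refer to the class $\cF_{i_\varphi}$. We read $\al|n$ from right to left, and \emph{time} means the number of letters read. By lemma \ref{index}, the index equals $i_\varphi$ at all times in $[n/4,n]$, outside an event whose probability is summable in $n$. We may therefore estimate probabilities for the process in which the index is set to $i_\varphi$ from time $n/4$ on. By point 2 of theorem A, we may also assume that $\al|n$ contains no dead word of length at least $n^{1/4}$.

Since $f(\cE)\subset\cE$ and $z\notin\cE$, a point $y$ reached by time $n$ satisfies $d(y,\cE)\ge L^{-n}d(z,\cE)$, where $L$ is a Lipschitz constant of $f$. Theorem \ref{speed} then gives
\[
\ell\le\frac{\log n}{\log\lambda}+C
\]
for the attempts of index $i_\varphi$. In particular a failed attempt lasts at most $2n^{1/4}$ letters.

Given the past, each word $w\in\cA^N$ comes next with probability at least $\pi_0[w]/(2K)$. So an attempt started between times $n/4$ and $n/3$ reaches $B$ with conditional probability at least
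\[
(2K)^{-\ell/N}\mu(B)/2\ge cn^{-1/4},
\]
by the choice of $N$. It then lasts until time $n$ with conditional probability at least $1/2$, by point 2 of theorem A.

Suppose that the attempt in progress at time $n$ started after time $n/3$. Then at least $n^{3/4}/25$ consecutive attempts started between times $n/4$ and $n/3$, and they all failed. This has probability at most $\exp(-cn^{1/2})$.

By the Borel--Cantelli lemma, for almost every $\al$ and all large $n$, the attempt in progress at time $n$ has index $i_\varphi$ and entered its second phase before time $n/2$. This means that $z_n(\al)\in g_{\al|j}(B)$ for some $j\ge n/2$ such that $\al|j$ is alive. By point 3 of theorem A, $z_n(\al)$ converges to $\om(\al)$. The class $\cF_{i_\varphi}$ does not depend on $z$, and theorem C is proved. \fin

\end{document}
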